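\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\RZ}{\mathtt{RZ}}
\newcommand{\Def}{\mathfrak{Def}}
\newcommand{\Fil}{\mathtt{Fil}}
\newcommand{\Fl}{\mathtt{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\Nilp}{\mathrm{Nilp}^{\mathrm{sm}}_W}
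\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\title{A short construction of Rapoport--Zink spaces of Hodge type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $p>2$, we give a short and purely local proof of W.~Kim's theorem on the existence, formal smoothness and functoriality of Rapoport--Zink spaces of unramified Hodge type. We glue Faltings's deformation spaces by producing equations for them. Grothendieck--Messing theory supplies the Taylor expansions of the equations, and an elementary argument with $p$-bases recovers the equations from their expansions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\BX$ be a $p$-divisible group over an algebraically closed field $\kappa$ of characteristic $p>2$, and put $W=W(\kappa)$. The deformations of $\BX$ up to quasi-isogeny form a formal scheme $\RZ_\BX$ over $W$ \cite{RZ}, which plays locally the role of a Siegel modular variety. The local counterparts of Shimura varieties of Hodge type lie inside it. They are the loci where given tensors in the Dieudonn\'e module stay integral and compatible with the Hodge filtration.

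More precisely, suppose that the Dieudonn\'e module of $\BX$ is $(W\otimes\Lambda^*,b\sigma)$, where $G\subset\GL(\Lambda)$ is a reductive group over $\Zp$ and $b\in G(W[1/p])$. Choose tensors $(s_\alpha)$ with stabiliser $G$. The closed points of the desired locus should form the affine Deligne--Lusztig set $X^G(b)$. Its completion at such a point $x$ should be the space $\Def_{x,G}$ of deformations with Tate tensors constructed by Faltings. Kim \cite[Theorem~4.9.1]{Kim} proved that these pieces fit together.

\begin{thm*}[\ref{thm:main}]
There is a closed formal subscheme $\RZ_{G,b}\subset\RZ_\BX$, formally smooth over $W$, with closed points $X^G(b)$ and completions $\Def_{x,G}$. It carries universal Tate tensors and represents Kim's moduli functor. It is compatible with products and functorial in $(G,b)$, and its isomorphism class is determined by the local Shimura datum $(G,[b],\{\mu^{-1}\})$.
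\end{thm*}

The purpose of this paper is a simpler proof of this theorem, with no additional hypothesis on $G$, $b$ or $\kappa$.

Kim's proof goes through Artin's representability criterion. It requires a study of $p$-torsion in divided power hulls by means of semiperfect rings, an effectivity theorem, a valuative criterion, and a separate proof of quasi-compactness \cite[\S\S5--6]{Kim}. Howard and Pappas \cite{HP} gave a more direct construction for data coming from a global Shimura variety, at the cost of using Kisin's integral models. B\"ultel and Pappas \cite{BP} gave a local construction through their theory of $(G,\mu)$-displays, under a restriction on the slopes of $\BX$; see Daniels \cite{Dan} for the comparison with Kim's functor. Zhu \cite{Zhu} described the perfection of the reduced scheme inside the Witt vector affine Grassmannian.

Pappas and Rapoport \cite{PR1,PR2} construct integral local Shimura varieties in much greater generality, working with $v$-sheaves of shtukas. They too deduce representability from that of the completions at closed points, and in this respect their strategy and Kim's are the closest to ours. We do not recover their results at parahoric level. Related work of Lee and Madapusi, based on apertures, is announced in \cite{MY}.

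Let us describe the proof. The set $X^G(b)$ is Zariski closed; locally, write it as the set of closed points of a reduced scheme $\Spec R$, and let $S$ be the perfection of $R$. In suitable local coordinates $z_1,\dots,z_N$ on $\RZ_\BX$, every $\Def_{x,G}$ is a graph
\[
z_j=h_{j,x}(z_1,\dots,z_d),\qquad d<j\leqslant N .
\]
We must show that, for fixed $j$, the power series $h_{j,x}$ are the germs of a single function. Grothendieck--Messing theory for the ideal $(p)$ of a flat $W$-algebra shows that their Taylor coefficients along $\Spec R$ come from $W(S)$. The main point is that this already suffices (Proposition~\ref{prop:glue}). Indeed, modulo $p$ any germ can be written as $\sum_a g_a^qz^a$, with $q$ a large power of $p$. The Taylor coefficients determine the $g_a^q$ on $\Spec R$, and extracting $q$th roots is harmless in $S$. But the restrictions of the $g_a$ to $\Spec R$ determine the germ to order $q$ in the normal directions. The same proposition glues the Tate tensors.

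Besides classical crystalline Dieudonn\'e theory, we use three results: the representability of $\RZ_\BX$, Faltings's construction at a single point, and the affineness of $\GL(\Lambda)/G$. From \cite{Kim} we take the definitions and the statement, but no result. Ideas borrowed from there and elsewhere are pointed out where they occur. The hypothesis $p>2$ enters through Grothendieck--Messing theory and in Lemma~\ref{lem:compatible}.

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we fix notation and show that $X^G(b)$ is closed. In \S\ref{sec:def} we recall Faltings's spaces and characterise them by their $W$-points. The theorem is stated in \S\ref{sec:statement}. The gluing criterion is proved in \S\ref{sec:glue} and applied in \S\ref{sec:construction}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}\label{ss:notation}
Let $K_0=W[1/p]$, with Frobenius $\sigma$. Fix a finite free $\Zp$-module $\Lambda$ and a closed reductive subgroup scheme $G\subset\GL(\Lambda)$ with connected fibres. Put $L=\Lambda^*$. For a finite projective module or a crystal $E$, we write $E^\otimes$ for the direct sum of all objects obtained from $E$ by duals, tensor products, and symmetric and exterior powers. Let $(s_\alpha)\subset L^\otimes=\Lambda^\otimes$ be any finite family with scheme-theoretic stabiliser $G$.

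Fix $b\in G(K_0)$ with $pL_W\subset b\sigma(L_W)\subset L_W$, and let $\BX$ be the $p$-divisible group with contravariant Dieudonn\'e module $(L_W,b\sigma)$. By the Cartan decomposition there is a unique $G(W)$-conjugacy class $\{\mu\}$ of cocharacters of $G_W$ with $b\in G(W)\sigma(\mu(p))^{-1}G(W)$. Put
\[
X^G(b)=\{g\in G(K_0): g^{-1}b\sigma(g)\in G(W)\sigma(\mu(p))^{-1}G(W)\}/G(W).
\]
The weights of $\mu$ on $L_W$ lie in $\{0,-1\}$. Let $\Fil_\mu\subset L_W$ be the part of weight $-1$. Its stabiliser $P\subset G_W$ is parabolic, and we write $d$ for the relative dimension of $G_W/P$.

A \emph{$p$-adic ring} will mean a $p$-adically complete \emph{flat} $W$-algebra. A \emph{formally smooth} $W$-algebra $A$ is always assumed to be formally finitely generated. Its maximal ideals are then open, and its completions $\wh A_x$ at closed points are power series rings over $W$. \emph{Coordinates} on $A$ are elements $z_1,\dots,z_N$ whose differentials form a basis of $\wh\Omega_{A/W}$. They exist locally on $\Spf A$ and are also coordinates on each $\wh A_x$. They form a $p$-basis of $A/p$, and $A/p^m$ is formally \'etale over $(W/p^m)[z]$ for the discrete topologies; \emph{cf.} \cite[\S1]{BM}, \cite[\S\S1.1--1.3]{dJ}. So if $C$ is a $p$-adic ring, a $W$-algebra map $A\to C/p^m$ has a unique lift $A\to C$ with prescribed lifts of the images of the $z_i$.

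Any module $Q$ over a noetherian ring $R$ injects into $\prod_xQ\otimes_R\wh R_x$, where $x$ runs over the closed points. Consequently, for formal schemes locally formally of finite type over $W$, closed formal subschemes and morphisms are determined by closed points and the completions there. Whether a morphism factors through a closed formal subscheme can be tested in the same way.

\subsection{Review of crystals and Rapoport--Zink spaces}\label{ss:review}
We write $\DD(X)$ for the contravariant Dieudonn\'e crystal of a $p$-divisible group $X$, and use the following standard facts.
\begin{enumerate}
\item If $C$ is a $p$-adic ring and $X$ is defined over $C/p^m$, then lifts of $X$ to $C$ correspond to lifts of the Hodge filtration to a direct summand of $\DD(X)(C)$ \cite{Mes}.
\item If $A$ is formally smooth, $p$-divisible groups over $\Spf A/p^m$ and over $\Spec A/p^m$ are the same \cite[Lemma~2.4.4]{dJ}. Morphisms of crystals $\triv\to\DD(X)^\otimes$ over $\Spec A/p^m$ are the same as horizontal elements of $\DD(X)(A)^\otimes$ \cite[Proposition~2.2.2]{dJ}.
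\item\label{it:horizontal} If $A=W[[v_1,\dots,v_r]]$, a horizontal element of $\DD(X)(A)^\otimes[1/p]$ is determined by its value at $v=0$, because $K_0$ has characteristic $0$.
\end{enumerate}

Let $M=\RZ_\BX$. For a (discrete) $W$-algebra $R$ in which $p$ is nilpotent, $M(R)$ is the set of isomorphism classes of pairs $(X,\iota)$, with $X$ a $p$-divisible group over $R$ and $\iota:\BX_{R/p}\dashrightarrow X_{R/p}$ a quasi-isogeny. For a $p$-adic ring $C$ put $M(C)=\varprojlim M(C/p^m)$. All pull-backs of the universal group will be denoted by $X$.

\begin{thm}[{Rapoport--Zink \cite[Theorem~2.16, \S2.22]{RZ}}]\label{thm:RZ}
The functor $M$ is a separated formal scheme, formally smooth and locally formally of finite type over $W$. Its completion $\wh M_x$ at a closed point is the universal deformation space of $X_x$. For each $n$, the locus in $M_\red$ where $p^n\iota$ and $p^n\iota^{-1}$ are isogenies is closed and projective over $\kappa$.
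\end{thm}

In particular the Kodaira--Spencer map identifies the tangent bundle of $M$ with $\Hom(\Fil^1,\DD(X)_M/\Fil^1)$, where $\Fil^1$ is the Hodge filtration. This is the tangent space at $\Fil^1$ of the Grassmannian of $\DD(X)_M$.

The next lemma is well known from the theory of convergent isocrystals (\emph{cf.} \cite{Ogus}). We include the proof, which is Dwork's trick. It is needed only to check one condition in Kim's definition.

\begin{lem}\label{lem:rigid}
Let $R$ be a finitely generated $\kappa$-algebra, and $\cE$ a finite locally free crystal over $\Spec R$ with an isomorphism $F:\sigma^*\cE[1/p]\to\cE[1/p]$. An $F$-invariant section $\delta$ of $\cE[1/p]$ which vanishes at all closed points is zero.
\end{lem}
\begin{proof}
We may assume that $\delta$ comes from a section of $\cE$. Write $R=Q/(p,f_1,\dots,f_r)$, with $Q$ a polynomial ring over $W$, and choose a Frobenius lift $\sigma$ on $Q$. Let $Q'$ be the $p$-adic completion of $Q[T_1,\dots,T_r]/(pT_i-f_i)$. As $Q'/p$ is an $R$-algebra, $\delta$ has a value $\delta(Q')\in\cE(Q')$.

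An artinian local quotient of $Q'[1/p]$ is finite over $K_0$, and the image $O$ of $Q'$ in it is a finite flat local $W$-algebra. Some power of the Frobenius of $O/p$ factors through the residue field, so $\delta=F^n(\sigma^{n*}\delta)$ has value $0$ in $\cE(O)[1/p]$. Since $Q'[1/p]$ is noetherian, it follows that $\delta(Q')$ is killed by a power of $p$.

Let $D$ be the $p$-adically completed divided power hull of $Q\to R$. We have $\sigma(f_i)\equiv f_i^p\equiv0\bmod pD$, so $\sigma:Q\to D$ extends to $Q'\to D$. This map carries $\delta(Q')$ to $(\sigma^*\delta)(D)$. Hence $\delta=F(\sigma^*\delta)$ has value $0$ in $\cE(D)[1/p]$, and this value determines $\delta$.
\end{proof}

\subsection{$G$-structures and $\{\mu\}$-filtrations}\label{ss:Gstr}
Let $E$ be a finite projective module over a $W$-algebra $C$. A family $(t_\alpha)\subset E^\otimes$ is a \emph{$G$-structure} if $(E,(t_\alpha))$ is \'etale locally isomorphic to $(L_C,(s_\alpha))$. Equivalently, the scheme of such isomorphisms is faithfully flat over $C$, and hence a $G$-torsor. A direct summand of $E$ is then a \emph{$\{\mu\}$-filtration} if, \'etale locally, such an isomorphism carries it to $\Fil_\mu\otimes C$. The $\{\mu\}$-filtrations are the points of a closed subscheme $\Fl$ of the Grassmannian of $E$, smooth of relative dimension $d$ over $C$. Indeed, \'etale locally $\Fl$ is the base change of the smooth projective scheme $G_W/P$.

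Suppose that $C$ is $W$-flat, and that $E$ is a lattice in $L_C[1/p]$, meaning a finite projective submodule with $E[1/p]=L_C[1/p]$. We call $E$ a \emph{$G$-lattice} if \'etale locally it is of the form $gL_C$ with $g\in G(C[1/p])$. This holds exactly when the $s_\alpha$ lie in $E^\otimes$ and form a $G$-structure there.

The quotient $\GL(L)/G$ is an affine $\Zp$-scheme, since $G$ is reductive \cite[Corollary~9.7.7]{Alp}.

\begin{lem}\label{lem:lattice}
Let $h\in\GL(L)(C[1/p])$. Then $hL_C$ is a $G$-lattice if and only if $\phi(h^{-1})\in C$ for every regular function $\phi$ on $\GL(L)/G$.
\end{lem}
\begin{proof}
By affineness, the condition says that the class of $h^{-1}$ is a $C$-point of $\GL(L)/G$. This can be checked \'etale locally. As $G$ is smooth, it means that \'etale locally $h^{-1}=kg^{-1}$ with $k\in\GL(L)(C)$ and $g\in G(C[1/p])$, that is, $hL_C=gL_C$.
\end{proof}

\subsection{Adapted points and the affine Deligne--Lusztig set}
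Let $C$ be a $p$-adic ring, and $(X,\iota)$ a point of $M(C/p^m)$ or of $M(C)$. Through $\iota$ we regard $\DD(X)(C)$ as a lattice in $L_C[1/p]$.

\begin{defn}
The point $(X,\iota)$ is \emph{adapted} if $\DD(X)(C)$ is a $G$-lattice and the Hodge filtration of $X$ is a $\{\mu\}$-filtration for $(s_\alpha)$. For a point with values in a perfect $\kappa$-algebra $S$, we take $C=W(S)$.\footnote{The word is borrowed from Kisin \cite[\S1.1]{Kis17}, who uses it for lifts to discrete valuation rings.}
\end{defn}

This notion is independent of the choice of $(s_\alpha)$, and is preserved by maps of $p$-adic rings.

\begin{lem}\label{lem:descent}
Let $C\to C'$ be a map of $p$-adic rings which is injective modulo $p$. A point of $M(C/p)$ is adapted if its image in $M(C'/p)$ is.
\end{lem}
\begin{proof}
We have $C[1/p]\cap C'=C$, also after localising on $\Spec C$. So the lattice condition descends by Lemma~\ref{lem:lattice}. The condition on the filtration descends because $\Fl$ is closed.
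\end{proof}

The following argument is the usual proof that the affine Grassmannian of $G$ is closed in that of $\GL(L)$; \emph{cf.} \cite{Zhu}.

\begin{prop}\label{prop:Y}
There is a reduced closed subscheme $Y\subset M_\red$ such that $Y(S)$ is the set of adapted points of $M(S)$ for every perfect $\kappa$-algebra $S$. The map $g\mapsto gL_W$ identifies $X^G(b)$ with $Y(\kappa)$.
\end{prop}
\begin{proof}
Being adapted is Zariski local on $\Spec S$ by Lemma~\ref{lem:descent}. So we may work over an affine open subset of $M_\red$ on which $\DD(X)_M$ is free. Let $S_0$ be the perfection of its coordinate ring, and write $\DD(X)(W(S_0))=hL_{W(S_0)}$. Expand each $\phi(h^{-1})$ as $\sum_ip^i[c_{\phi,i}]$ with $c_{\phi,i}\in S_0$. By Lemma~\ref{lem:lattice}, a map $S_0\to S$ gives a $G$-lattice exactly when it kills the $c_{\phi,i}$ with $i<0$, that is, when it factors through a certain perfect quotient $S_1$. Over $S_1$ the scheme $\Fl$ is defined, and the condition on the Hodge filtration is closed. This gives $Y$.

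The $G$-lattices over $W$ are the $gL_W$ with $g\in G(K_0)$. Put $c=g^{-1}b\sigma(g)$. If $gL_W$ is the Dieudonn\'e module of a point of $M(\kappa)$, then $g^{-1}$ carries its Hodge filtration to $(c\sigma)^{-1}(pL_W)/pL_W$. So $gL_W$ is an adapted point exactly when $(c\sigma)^{-1}(pL_W)=p\mu_1(p)L_W$ for some $\mu_1\in\{\mu\}$. This equation says that $c\in G(W)\sigma(\mu_1(p))^{-1}$. Varying $\mu_1$ gives the condition defining $X^G(b)$.
\end{proof}

\section{Deformations with Tate tensors}\label{sec:def}

\subsection{Lifting adapted points}\label{ss:lifting}
Let $\Spf A$ be the completion of an affine open subset of $M$ along a closed subset, with coordinates $z_1,\dots,z_N$. Let $A\to S$ be an adapted point with $S$ perfect. Kodaira--Spencer identifies $\Theta=\bigoplus_iS\,\partial/\partial z_i$ with the tangent space of the Grassmannian at the Hodge filtration. The tangent space of $\Fl$ is a direct summand $\Theta_G\subset\Theta$ of rank $d$. We call the coordinates \emph{transverse} if
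\[
(dz_1,\dots,dz_d):\Theta_G\longrightarrow S^d
\]
is bijective. After renumbering, any coordinates are transverse in a neighbourhood of a given point of $\Spec S$.

\begin{lem}\label{lem:lift}
Assume that the coordinates are transverse. Let $C$ be a $p$-adic ring over $W(S)$, and let $c_1,\dots,c_d\in C$ lift the images of $z_1,\dots,z_d$ in $C/p$. Then $A\to S\to C/p$ has exactly one adapted lift $\psi:A\to C$ with $\psi(z_i)=c_i$ for $i\leqslant d$.
\end{lem}
\begin{proof}
The $G$-lattice $\DD(X)(C)$, and hence the smooth $C$-scheme $\Fl$, depend only on the given map modulo $p$. Suppose that $\psi$ has been found modulo $p^m$, and put $\mathfrak b=p^mC/p^{m+1}C$. Its lifts modulo $p^{m+1}$ form a torsor under $\Theta\otimes_S\mathfrak b$, and so do the lifts of its Hodge filtration. Since $p>2$, the divided powers $\gamma_k$ with $k\geqslant2$ vanish on $\mathfrak b$. So for two lifts differing by $\xi$, the comparison isomorphism of the crystal is $1+\nabla_\xi$, and their Hodge filtrations differ by $\xi$. The two torsors are thus identified.

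As $\Fl$ is smooth, the adapted lifts form a torsor under $\Theta_G\otimes_S\mathfrak b$. By transversality exactly one of them has the required values on $z_1,\dots,z_d$.
\end{proof}

\subsection{Faltings's deformation spaces}\label{ss:Faltings}
Let $x\in X^G(b)$. Choose a representative $g$, and use it to identify the Dieudonn\'e module of $X_x$ with $(L_W,b_x\sigma)$, where $b_x=g^{-1}b\sigma(g)$. Choose $\mu_x\in\{\mu\}$ such that $\Fil_{\mu_x}$ lifts the Hodge filtration. Let $U\subset G_W$ be the unipotent radical of the parabolic which is opposite, with respect to $\mu_x$, to the stabiliser of $\Fil_{\mu_x}$. Write its completion at the identity as $\wh U=\Spf O_x$, and let $u\in U(O_x)$ be the tautological point. Choose coordinates $O_x=W[[w_1,\dots,w_d]]$ vanishing on the identity section, and put $\sigma(w_i)=w_i^p$.

\begin{thm}[{Faltings \cite[\S7]{Fal}; see \cite[\S4]{Moo}, \cite[\S1.5]{Kis10}}]\label{thm:Faltings}
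There is a deformation $\cX$ of $X_x$ over $O_x$, unique up to isomorphism, such that $\DD(\cX)(O_x)$ with its Hodge filtration and Frobenius is
\[
(L_{O_x},\ \Fil_{\mu_x}\otimes O_x,\ u^{-1}b_x\sigma),
\]
compatibly with the given identification at $w=0$.\footnote{Uniqueness holds because the Frobenius determines the connection, and the filtered module with Frobenius and connection determines the deformation.} Its classifying map $\wh U\to\wh M_x$ is a closed immersion, and the tensors $t_{\alpha,x}:=1\otimes s_\alpha\in L_{O_x}^\otimes$ are horizontal.
\end{thm}

We write $\Def_{x,G}\subset\wh M_x$ for the image and $I_x$ for its ideal, so that $O_x=\wh\OO_{M,x}/I_x$. By construction the $t_{\alpha,x}$ are Frobenius invariant and have value $s_\alpha$ at $x$. They form a $G$-structure for which the Hodge filtration is a $\{\mu\}$-filtration.

\begin{prop}\label{prop:Def}
\begin{enumerate}
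\item\label{it:coord} If $z_1,\dots,z_N$ are coordinates on $\wh M_x$, transverse at $x$, then $z_1,\dots,z_d$ are coordinates on $O_x$.
\item\label{it:Wpoints} $\Def_{x,G}(W)$ is the set of adapted lifts of $x$ to $W$.
\item\label{it:univ} Let $B=W[[v_1,\dots,v_r]]$, and let $\varphi:\wh\OO_{M,x}\to B/p^m$ be a local $W$-algebra map. Suppose that $\DD(X)(B)$ has a horizontal $G$-structure $(t_\alpha)$ with value $(s_\alpha)$ at $x$, for which the Hodge filtration is a $\{\mu\}$-filtration. Then $\varphi(I_x)=0$ and $t_\alpha=\varphi^*t_{\alpha,x}$.
\end{enumerate}
\end{prop}
\begin{proof}
The Hodge filtration of $\cX$ is a $\{\mu\}$-filtration for horizontal tensors. Hence the tangent space of $\Def_{x,G}\otimes\kappa$ lies in $\Theta_G$, and all $W$-points of $\Def_{x,G}$ are adapted. Both tangent spaces have dimension $d$, which gives (\ref{it:coord}). By (\ref{it:coord}), the functions $z_1,\dots,z_d$ take on $\Def_{x,G}(W)$ every system of values lifting their values at $x$. So (\ref{it:Wpoints}) follows from the uniqueness in Lemma~\ref{lem:lift}, with $S=\kappa$ and $C=W$.

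For (\ref{it:univ}), use the smoothness of $\Fl$ to lift the Hodge filtration to a $\{\mu\}$-filtration of $\DD(X)(B)$. This lifts $X$ to $B$, and hence lifts $\varphi$ to a map $\tilde\varphi:\wh\OO_{M,x}\to B$. Its composite with any $W$-algebra map $B\to W$ is adapted, and so kills $I_x$. A power series vanishing on $(pW)^r$ is zero, so $\tilde\varphi(I_x)=0$. The last equality follows from \S\ref{ss:review}(\ref{it:horizontal}).
\end{proof}

Part (\ref{it:univ}) is Faltings's universal property. By (\ref{it:Wpoints}), the subspace $\Def_{x,G}$ does not depend on the choices made. Nor do the tensors $t_{\alpha,x}$, by \S\ref{ss:review}(\ref{it:horizontal}).

\subsection{Change of group}\label{ss:change}
Let $(G',b',\Lambda')$ be a second datum as in \S\ref{ss:notation}; we mark the associated objects with a prime. For the datum $(G\times G',(b,b'),\Lambda\oplus\Lambda')$, the deformation of Theorem~\ref{thm:Faltings} at $(x,x')$ is $\cX\times\cX'$ over $\wh U\times\wh U'$, by uniqueness. Thus the product of deformations gives
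\begin{equation}\label{eq:product}
\Def_{x,G}\times\Def_{x',G'}\xrightarrow{\ \sim\ }\Def_{(x,x'),G\times G'}.
\end{equation}

Now let $f:G\to G'$ be a homomorphism with $f(b)=b'$. Then $f\circ\mu\in\{\mu'\}$, and $f$ induces $X^G(b)\to X^{G'}(b')$. Let $x'$ be the image of $x$, and use $f(g)$ and $f\circ\mu_x$ as the choices at $x'$. We get $f:\wh U\to\wh U'$. The identification of $\wh U$ with $\Def_{x,G}$ involves the Frobenius lift, so the lifts have to be chosen compatibly.

\begin{lem}\label{lem:compatible}
There are coordinates on $\wh U$ and $\wh U'$ for which $f$ commutes with the Frobenius lifts.
\end{lem}
\begin{proof}
The cocharacters are minuscule, so $U$ and $U'$ are vector groups, and $f|_U$ is linear because it is $\Gm$-equivariant. Choose a split maximal torus of $G_W$ containing the image of $\mu_x$. Then $\Lie U$ has a basis of root vectors $e_a$, and $[[e_a,e_{-a}],e_a]$ is a unit multiple of $2e_a$. So if $df(e_a)$ is divisible by $p^n$, it is divisible by $p^{2n}$. It is therefore either zero or nonzero modulo $p$. The nonzero $df(e_a)$ have distinct weights under the torus, and so form part of a basis of $\Lie U'$. In the dual coordinates, $f^*$ sends each coordinate to a coordinate or to $0$.
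\end{proof}

For any coordinates as in the lemma, $f:\wh U\to\wh U'$ defines a map
\begin{equation}\label{eq:localmap}
\Def_{x,G}\longrightarrow\Def_{x',G'}.
\end{equation}
Its independence of the choices will follow from Theorem~\ref{thm:main}.

\section{The moduli problem for $p$-divisible groups with Tate tensors}\label{sec:statement}

\subsection{Kim's functor}
Let $\Nilp$ be the category of adic rings $\bar A$ which are formally smooth and formally finitely generated over some $W/p^m$. Each is of the form $A/p^m$ with $A$ formally smooth over $W$; \emph{cf.} \cite[Lemma~1.3.3]{dJ}.

\begin{defn}[{\cite[Definition~4.6]{Kim}}]\label{def:functor}
The set $\RZ^{(s_\alpha)}_{\BX,G}(\bar A)$ consists of those $\varphi:\Spf\bar A\to M$ for which there are morphisms of crystals $t_\alpha:\triv\to\DD(X)^\otimes$ over $\Spec\bar A$ such that:
\begin{enumerate}
\item[(a)] for some ideal of definition $J$, the quasi-isogeny $\iota$ identifies $t_\alpha$ with $s_\alpha$ as morphisms of isocrystals over $\Spec\bar A/J$;
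\item[(b)] $(t_\alpha)$ is a $G$-structure on $\DD(X)(A)$;
\item[(c)] the Hodge filtration in $\DD(X)(\bar A)$ is a $\{\mu\}$-filtration for $(t_\alpha)$.
\end{enumerate}
\end{defn}

\subsection{Main statement}
\begin{thm}[Kim]\label{thm:main}
Let $p>2$. There is a unique closed formal subscheme $\RZ^\Lambda_{G,b}\subset\RZ_\BX$ whose set of closed points is $X^G(b)$ and whose completion at each $x\in X^G(b)$ is $\Def_{x,G}$. It is formally smooth over $W$ and has the following properties.
\begin{enumerate}
\item\label{main:rep} For every choice of $(s_\alpha)$ there are morphisms of crystals $t^\univ_\alpha:\triv\to\DD(X)^\otimes$ over $\RZ^\Lambda_{G,b}$ such that the following holds. For $\bar A\in\Nilp$, a map $\varphi:\Spf\bar A\to\RZ_\BX$ factors through $\RZ^\Lambda_{G,b}$ if and only if $\varphi\in\RZ^{(s_\alpha)}_{\BX,G}(\bar A)$. In that case the tensors in Definition~\ref{def:functor} are unique and are given by $\varphi^*t^\univ_\alpha$.
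\item\label{main:prod} The product of $p$-divisible groups induces an isomorphism
\[
\RZ^\Lambda_{G,b}\times_{\Spf W}\RZ^{\Lambda'}_{G',b'}\xrightarrow{\ \sim\ }\RZ^{\Lambda\oplus\Lambda'}_{G\times G',(b,b')},
\]
which is the evident bijection on closed points and is \eqref{eq:product} on completions.
\item\label{main:funct} A homomorphism $f:G\to G'$ with $f(b)=b'$ induces a unique morphism $\RZ^\Lambda_{G,b}\to\RZ^{\Lambda'}_{G',b'}$ which is $gG(W)\mapsto f(g)G'(W)$ on closed points and \eqref{eq:localmap} on completions. For the inclusion $G\subset\GL(\Lambda)$, it is the inclusion into $\RZ^\Lambda_{\GL(\Lambda),b}=\RZ_\BX$.
\item\label{main:indep} The isomorphism class of $\RZ^\Lambda_{G,b}$ is determined by $(G,[b],\{\mu^{-1}\})$, where $[b]$ is the $\sigma$-conjugacy class of $b$.
\end{enumerate}
\end{thm}

The proof occupies \S\ref{sec:glue} and \S\ref{sec:construction}.

\section{From complete local rings to a global base}\label{sec:glue}

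\subsection{The reduced scheme inside a deformation space}
Fix $x\in Y(\kappa)$. Let $\n_x\subset J_x$ be the ideals of $M_\red$ and of $Y$ in $\wh\OO_{M,x}$. The ring $\wh\OO_{Y,x}$ is reduced, by excellence. Let $S_x$ be its perfection.

\begin{prop}\label{prop:arcs}
We have $J_x=\sqrt{I_x+\n_x}$. Moreover, the pull-back of $t_{\alpha,x}$ along the resulting map $O_x\to S_x$ has value $s_\alpha$ in $\DD(X)(W(S_x))^\otimes$.
\end{prop}
\begin{proof}
By an \emph{arc} we mean a local $\kappa$-algebra map $\gamma:\wh\OO_{M,x}/\n_x\to\kappa[[v]]$. A radical ideal of the source is the intersection of the kernels of the arcs which kill it. Indeed, it is an intersection of primes whose quotients have dimension at most $1$, and the normalisation of such a quotient is $\kappa$ or $\kappa[[v]]$.

An arc is a morphism of schemes $\Spec\kappa[[v]]\to M_\red$, so $\iota$ is defined over $\Spec\kappa[[v]]$. With $C=W[[v]]$, the $s_\alpha$ are therefore horizontal elements of $\DD(X)(C)^\otimes[1/p]$. Apply Lemma~\ref{lem:descent} to the map $C\to W(\kappa[[v]]^\perf)$ sending $v$ to $[v]$. Together with Proposition~\ref{prop:Y}, it shows that $\gamma$ kills $J_x$ if and only if it is an adapted point of $M(C/p)$.

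If $\gamma$ is adapted, it kills $I_x$ by Proposition~\ref{prop:Def}(\ref{it:univ}). Conversely, if $\gamma$ kills $I_x$, then $\gamma^*t_{\alpha,x}$ and $s_\alpha$ are horizontal and agree at $v=0$. They are thus equal, and $\gamma$ is adapted. So the same arcs kill $I_x$ and $J_x$, which is the first claim. The second holds along each of these arcs, and they embed $W(S_x)$ in a product of copies of $W(\kappa[[v]]^\perf)$.
\end{proof}

\subsection{A gluing criterion}\label{ss:glue}
This subsection is pure commutative algebra. Let $A$ be a formally smooth $W$-algebra with coordinates $z_1,\dots,z_N$ and largest ideal of definition $J$. Let $x$ run over the closed points of $\Spec R$, where $R=A/J$. Let $S$ and $S_x$ be the perfections of $R$ and $\wh R_x$. Form the $p$-adically completed polynomial rings
\[
C=W(S)\langle T_1,\dots,T_N\rangle,\qquad C_x=W(S_x)\langle T_1,\dots,T_N\rangle .
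\]
Let $\tau:A\to C$ and $\tau_x:\wh A_x\to C_x$ be the lifts of $A\to S$ and $\wh A_x\to S_x$ given by
\[
z_i\longmapsto[z_i]+pT_i .
\]
They are compatible, by the uniqueness of such lifts (\S\ref{ss:notation}).

\begin{prop}\label{prop:glue}
A family $(f_x)\in\prod_x\wh A_x$ comes from $A$ if and only if the family $(\tau_xf_x)\in\prod_xC_x$ comes from $C$.
\end{prop}
\begin{proof}
For a power $q$ of $p$, the ring $R^{1/q}$ is finite over $R$, so $R^{1/q}\otimes_R\wh R_x=\wh R_x^{1/q}$. Hence $S_x=S\otimes_R\wh R_x$. The injectivity statement of \S\ref{ss:notation}, for the $R$-modules $S$ and $S/R$, now gives
\begin{equation}\label{eq:intersection}
S\subset\prod\nolimits_xS_x\qquad\text{and}\qquad S\cap\prod\nolimits_x\wh R_x=R .
\end{equation}
In particular $W(S)\subset\prod W(S_x)$ and $C\subset\prod C_x$, and both quotients are $p$-torsion free.

Let $A'\subset\prod\wh A_x$ be the preimage of $C$. It contains $A$, and $A'\cap p\prod\wh A_x=pA'$. It suffices to show that every $(f_x)\in A'$ is congruent modulo $p$ to an element of $A$. For then $A'=A+pA'$, and iterating gives $A'=A$, since $A$ is $p$-adically complete and $\prod\wh A_x$ is $p$-adically separated.

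Let $\partial^{[n]}=\frac1{n!}(\partial/\partial z)^n$ be the divided derivatives on the power series ring $\wh A_x$, for $n\in\mathbb N^N$. Let $\epsilon_x:\wh A_x\to W(S_x)$ be $\tau_x$ followed by $T\mapsto0$. Then
\[
\tau_x(f)=\sum_np^{|n|}\,\epsilon_x(\partial^{[n]}f)\,T^n ,
\]
because both sides are $W$-algebra maps which agree modulo $p$ and on the $z_i$. So for $(f_x)\in A'$, each family $(\epsilon_x(\partial^{[n]}f_x))_x$ lies in $W(S)$. Thus:
\begin{equation}\label{eq:derivatives}
\text{for every $n$, the image of $(\partial^{[n]}f_x)_x$ in $\textstyle\prod_xS_x$ lies in $S$.}
\end{equation}

From now on we work modulo $p$. Fix a power $q$ of $p$, and let $a$ and $n$ range over $\{0,\dots,q-1\}^N$. Since $z$ is a $p$-basis, we can write
\[
f_x=\sum_ag_{a,x}^q\,z^a,\qquad g_{a,x}\in\wh A_x/p .
\]
For $n$ in this range, $\partial^{[n]}$ is linear over $q$th powers, so
\[
\partial^{[n]}f_x=\sum_{a\geqslant n}\binom an g_{a,x}^q\,z^{a-n}.
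\]
This system is unitriangular. Hence $g_{a,x}^q$ is a linear combination of the $\partial^{[n]}f_x$, with coefficients in $\mathbb F_p[z]$ independent of $x$. By \eqref{eq:derivatives}, the image of $(g_{a,x}^q)_x$ in $\prod S_x$ lies in $S$. As $S$ is perfect, so does the image of $(g_{a,x})_x$. By \eqref{eq:intersection}, the latter lies in $R$.

Lift this element of $R$ to $g_a\in A/p$, and put $f^{(q)}=\sum_ag_a^qz^a\in A/p$. From $g_a\equiv g_{a,x}\bmod J$ we get
\[
f^{(q)}\equiv f_x\mod J^q(\wh A_x/p)\qquad\text{for every }x .
\]
Since $A/(p,J^q)$ injects into the product of its completions, the $f^{(q)}$ form a $J$-adic Cauchy sequence in $A/p$. Its limit has germ $f_x$ at every $x$.
\end{proof}

The use of $p$-bases to pass between derivatives and Frobenius powers of ideals is classical; compare the treatment of symbolic powers in \cite{HH}. The proposition is also close in spirit to de Jong's theorem that functions bounded by $1$ on the generic fibre of a normal formal scheme extend to it \cite[Theorem~7.4.1]{dJ}. Neither result is used here.

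\section{Construction of the moduli space}\label{sec:construction}

\subsection{Local equations}\label{ss:equations}
Let $\Spf A_0\subset M$ be an affine open neighbourhood of a given closed point of $Y$, and $\Spf A$ its completion along $Y$. We use the notation of \S\ref{ss:glue} for $A$. Thus $\Spec R=Y\cap\Spf A_0$ and $\wh A_x=\wh\OO_{M,x}$, and $A\to S$ is adapted by Proposition~\ref{prop:Y}. After shrinking $\Spf A_0$, we may assume that $E=\DD(X)(A)$ is free and that $A$ has transverse coordinates $z_1,\dots,z_N$.

\begin{prop}\label{prop:local}
There is a formally smooth quotient $B$ of $A_0$ whose closed points are those of $\Spec R$, with $\wh B_x=O_x$ as quotients of $\wh\OO_{M,x}$. There are tensors $t_\alpha\in\DD(X)(B)^\otimes$ with germs $t_{\alpha,x}$.
\end{prop}
\begin{proof}
Write $\wh A_x=W[[z_1-a_1,\dots,z_N-a_N]]$ with $a_i\in W$. By Proposition~\ref{prop:Def}(\ref{it:coord}), the subring $W[[z_1-a_1,\dots,z_d-a_d]]$ maps isomorphically onto $O_x$. Let $j_x:O_x\to\wh A_x$ be the inverse, and let
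\[
\rho_x:\wh A_x\longrightarrow O_x\xrightarrow{\ j_x\ }\wh A_x
\]
be the composite. It is idempotent and fixes $z_1,\dots,z_d$. Its kernel $I_x$ is generated by the $z_i-\rho_x(z_i)$ with $i>d$. By Proposition~\ref{prop:arcs} we have $I_x\subset J\wh A_x$, so $\rho_x$ is the identity modulo $J$.

\emph{The equations glue.} Lemma~\ref{lem:lift} gives an adapted lift $\psi:A\to C$ of $A\to S$ with $\psi(z_i)=[z_i]+pT_i$ for $i\leqslant d$. We claim that
\begin{equation}\label{eq:key}
\tau_x\circ\rho_x=\psi\qquad\text{as maps }A\to C_x .
\end{equation}
Both sides lift $A\to S_x$, and they agree on $z_1,\dots,z_d$. The left side factors through $\tau_xj_x:O_x\to C_x$, whose reduction modulo $p$ factors through $S_x$. By Proposition~\ref{prop:arcs} and the crystal property,
\begin{equation}\label{eq:keytensors}
(\tau_xj_x)^*t_{\alpha,x}=s_\alpha\qquad\text{in }\DD(X)(C_x)^\otimes .
\end{equation}
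The Hodge filtration over $O_x$ is a $\{\mu\}$-filtration for $(t_{\alpha,x})$, so the left side of \eqref{eq:key} is adapted. The claim follows from the uniqueness in Lemma~\ref{lem:lift}.

By \eqref{eq:key} and Proposition~\ref{prop:glue}, for each $a\in A$ the germs $\rho_x(a)$ come from a unique $\rho(a)\in A$. The map $\rho$ is an idempotent $W$-algebra endomorphism of $A$. It is the identity modulo $J$, and hence continuous. So $B=A/\ker\rho$ is a retract of $A$, and is formally smooth. The ideal $\ker\rho$ maps into $I_x$ and contains the generators $z_i-\rho(z_i)$. Hence $\wh B_x=O_x$.

\emph{The tensors glue.} Fix $\alpha$ and a basis of $E^\otimes$ derived from a basis of $E$. Let $c_x\in O_x$ be the coefficient of $t_{\alpha,x}\in E^\otimes\otimes_AO_x$ at a given basis vector. By \eqref{eq:key} and \eqref{eq:keytensors}, $\tau_x(j_xc_x)$ is the corresponding coefficient of $s_\alpha\in E^\otimes\otimes_{A,\psi}C$. So $(j_xc_x)_x$ comes from $A$ by Proposition~\ref{prop:glue}, and its image in $B$ has germs $c_x$. This defines $t_\alpha$.

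\emph{The map $A_0\to B$ is surjective.} Let $\n$ be the largest ideal of definition of $A_0$. By Proposition~\ref{prop:arcs}, $\n$ and $J$ generate ideals with the same radical in every $\wh B_x$, and hence in $B$. So $J^nB\subset\n B$ for some $n$. It follows that the topology of $B$ is the $\n$-adic one, and that $A_0$, which surjects onto $A/J^n$, surjects onto $B/\n B$. By completeness it surjects onto $B$.
\end{proof}

The closed formal subschemes $\Spf B\subset\Spf A_0$ have the same closed points and completions on overlaps. Together with the empty subscheme of $M\setminus Y$, they therefore glue to a formally smooth closed formal subscheme $Z=\RZ^\Lambda_{G,b}$ of $M$, with $Z_\red=Y$ and $\wh Z_x=\Def_{x,G}$. The tensors $t_\alpha$ are horizontal and agree on overlaps, since this is true of their germs. They define morphisms of crystals $t_\alpha^\univ$ over $Z$.

\subsection{Representability}
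We prove Theorem~\ref{thm:main}(\ref{main:rep}). Let $\bar A=A/p^m$, where $A$ is now any formally smooth $W$-algebra, and let $\varphi:\Spf\bar A\to M$.

Suppose that $(t_\alpha)$ is as in Definition~\ref{def:functor}. Let $y$ be a closed point of $\Spf\bar A$ and $x=\varphi(y)$. Conditions (a)--(c) at $y$ say that $x$ is adapted, so $x\in Y(\kappa)$. By Proposition~\ref{prop:Def}(\ref{it:univ}), the map $\wh\OO_{M,x}\to\wh A_y/p^m$ kills $I_x$, and the germ of $t_\alpha$ at $y$ is the pull-back of $t_{\alpha,x}$. Hence $\varphi$ factors through $Z$, and the $t_\alpha$ are unique.

Conversely, suppose that $\varphi$ factors through $Z$. As $Z$ is formally smooth and $\Spf A$ is affine, $\varphi$ lifts to $\Spf A\to Z$. The pull-backs of the $t_\alpha^\univ$ are horizontal elements $t_\alpha\in\DD(X)(A)^\otimes$, that is, morphisms of crystals over $\Spec\bar A$. Over each $\wh A_y$ they are pulled back from Faltings's tensors, so there they are Frobenius invariant and satisfy (b) and (c). These properties can be checked on the $\wh A_y$: condition (b) is a faithful flatness statement, and the other two are given by equations. Finally, $t_\alpha$ and $s_\alpha$ agree at every closed point, so (a) holds by Lemma~\ref{lem:rigid}. \qed

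\subsection{Functoriality and independence of choices}
As in \cite{Kim}, we obtain morphisms from their graphs. To recognise a graph we use the following criterion.

\begin{lem}\label{lem:iso}
Let $\pi:Z_1\to Z_2$ be a morphism of formal schemes locally formally of finite type over $W$. Suppose that $\pi$ is bijective on closed points, that it induces isomorphisms of the completions there, and that $\pi_\red$ is proper. Then $\pi$ is an isomorphism.
\end{lem}
\begin{proof}
The map $\pi_\red$ is proper, and injective on closed points and on tangent spaces. So it is a closed immersion. It is surjective with reduced target, so it is an isomorphism. Locally, $\pi$ is thus given by a map $B_2\to B_1$ with $B_2/J_2\cong B_1/J_1$, where $J_i$ is the largest ideal of definition. On completions at closed points we see that $J_2B_1=J_1$ and that $B_2\to B_1$ is injective. It is then surjective by completeness.
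\end{proof}

Properness is checked as follows. Call a subset of $X^G(b)$ \emph{bounded} if it is the image of a bounded subset of $G(K_0)$. This notion does not involve $\Lambda$. Since $G$ is closed in $\GL(\Lambda)$, it means that $p^n\iota$ and $p^n\iota^{-1}$ are isogenies on the subset, for some fixed $n$. By Theorem~\ref{thm:RZ}, a closed subscheme of $Y$ whose closed points are bounded is projective, and every quasi-compact open subset of $Y$ lies in such a subscheme. The same holds for $Y\times Y'$. So a morphism between schemes of this kind is proper if preimages of bounded sets are bounded.

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{main:prod})--(\ref{main:indep})]
Write $Z'=\RZ^{\Lambda'}_{G',b'}$ and $Z''=\RZ^{\Lambda\oplus\Lambda'}_{G\times G',(b,b')}$. By \eqref{eq:product}, the product map $\RZ_\BX\times\RZ_{\BX'}\to\RZ_{\BX\times\BX'}$ restricts to a map $Z\times Z'\to Z''$ which is an isomorphism on completions. On closed points it is a bijection identifying the bounded sets. Lemma~\ref{lem:iso} gives (\ref{main:prod}).

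For (\ref{main:funct}), embed $G$ in $\GL(\Lambda\oplus\Lambda')$ by $(1,f)$, and put
\[
\Gamma=\RZ^{\Lambda\oplus\Lambda'}_{G,b}\subset\RZ_{\BX\times\BX'} .
\]
At $x\in X^G(b)$, make any choices as in \S\ref{ss:change}. Since $f$ commutes with the Frobenius lifts, $\cX\times f^*\cX'$ has the filtered Dieudonn\'e module prescribed in Theorem~\ref{thm:Faltings} for $(G,b,\Lambda\oplus\Lambda')$. So $\wh\Gamma_x$ is the graph of \eqref{eq:localmap} in $\Def_{x,G}\times\Def_{x',G'}$. Hence $\Gamma\subset Z''=Z\times Z'$. The projection $\pr_1:\Gamma\to Z$ is the identity of $X^G(b)$ on closed points and is an isomorphism on completions. It is an isomorphism by Lemma~\ref{lem:iso}, and $\pr_2\circ\pr_1^{-1}$ is the required morphism. It is unique by \S\ref{ss:notation}.

For the group $\GL(\Lambda)$, all points with values in $\kappa$ or $W$ are adapted, so $\RZ^\Lambda_{\GL(\Lambda),b}=\RZ_\BX$. If $f$ is the inclusion of $G$ in $\GL(\Lambda)$, then $f^*\cX'=\cX$. So the inclusion $Z\subset\RZ_\BX$ has the properties which characterise the induced morphism.

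For (\ref{main:indep}), part (\ref{main:funct}) with $f=\mathrm{id}$ shows that $Z$ is independent of $\Lambda$ up to canonical isomorphism. Suppose that $b_1=g^{-1}b\sigma(g)$, with $g\in G(K_0)$, gives the same class $\{\mu\}$. Then $g$ defines a quasi-isogeny between the $p$-divisible groups attached to $b$ and $b_1$, and hence an isomorphism between their Rapoport--Zink spaces. This isomorphism preserves adapted points. By Propositions~\ref{prop:Y} and \ref{prop:Def}(\ref{it:Wpoints}), it identifies $\RZ^\Lambda_{G,b_1}$ with $\RZ^\Lambda_{G,b}$.
\end{proof}

\end{document}
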